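\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\Rm}{\overline{\operatorname{Rm}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\onab}{\overline{\nabla}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
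\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}

\begin{center}
\LARGE A short proof of existence and uniqueness of the STCMC foliation of an asymptotically Schwarzschildean lightcone
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Kr\"oncke and Wolff used a geometric flow to show that an asymptotically Schwarzschildean lightcone of positive mass is foliated near infinity by surfaces of constant spacetime mean curvature (STCMC), uniquely within a class of almost round surfaces. We give a short elliptic proof. The leaves come from the contraction mapping principle, and their uniqueness from an integral identity of Obata type. No a-priori class is needed: every STCMC cross section that lies far enough out is a leaf.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a spacelike surface in a $4$-dimensional spacetime $(\overline M,\overline g)$, with mean curvature vector $\vec{\Hcal}$. Following Cederbaum--Sakovich \cite{CS}, one calls
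\[
\Hcal^2=\overline g(\vec\Hcal,\vec\Hcal)
\]
the \emph{spacetime mean curvature} of $\Sigma$, and one calls $\Sigma$ an \emph{STCMC surface} if this function is constant.

Such surfaces are the relativistic counterpart of the CMC spheres by which Huisken--Yau \cite{HY} and Ye \cite{Ye} foliated asymptotically Schwarzschildean Riemannian manifolds. Asymptotic foliations by STCMC surfaces were constructed in \cite{CS} for asymptotically Euclidean initial data sets, and by Tenan \cite{Tenan} for a class of hyperboloidal ones. In the null setting, Chen--Wang \cite{CW} showed that the spheres of symmetry are the only STCMC cross sections of the Schwarzschild lightcone, and Lambert--Scheuer \cite{LS} obtained local foliations near a stable marginally outer trapped surface.

Kr\"oncke--Wolff \cite[Theorem 5.2]{KW1} proved that an asymptotically Schwarzschildean lightcone of positive mass has an asymptotic STCMC foliation, which is unique in an a-priori class of surfaces close to coordinate spheres. Their proof runs area preserving null mean curvature flow and controls it by means of a null Simons identity and a quantitative estimate for almost round metrics. In \cite{KW2}, they extend the uniqueness to a larger a-priori class by a Stampacchia iteration, relying on \cite{KW1} for existence and for the final comparison. Our purpose is to give a direct proof of their theorem, which also removes the a-priori class.

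\begin{thm*}
An asymptotically Schwarzschildean lightcone $\Ncal$ of mass $m>0$ has an asymptotic foliation by STCMC surfaces. There is a radius $r_1$ such that every STCMC cross section of $\Ncal$ contained in $\{r\ge r_1\}$ is a leaf of this foliation.
\end{thm*}

The hypotheses, recalled in Definition \ref{def_cone}, are those of \cite{KW1}. The precise statement is Theorem \ref{thm_main}, which includes that the leaves belong to the a-priori class of \cite{KW1}.

The proof takes place on the round sphere. For a cross section $\{r=\omega\}$ we use $v=1/\omega$ as the unknown, so that
\[
\tfrac14\Hcal^2=v^2+v\Delta v-|\nabla v|^2-2mv^3+E(v)
\]
with an error term $E$ of fourth order in $v$. We then make two observations. First, testing the STCMC equation with $\Delta(1/v)$ controls $\nabla^2v$ in $L^2$. As $E$ is at most quadratic in $\nabla v$ and linear in $\nabla^2v$, it can be absorbed as soon as $v$ is small. Hence every far-out STCMC cross section is close to a coordinate sphere. Second, the linearization at a coordinate sphere is nearly degenerate only on the first spherical harmonics, and on these the quadratic part of the equation is constant. If we solve the equation modulo constants and prescribe the mean value of $v$, it therefore becomes a fixed point problem for a contraction.

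The unknown $1/\omega$ and the integral identity for $E=0$ are taken from Chen--Wang \cite[Section 4]{CW}, whose argument is related to that of Obata \cite{Obata}. The interpolation inequality \eqref{eq_interp} is known, cf.\ \cite{LV}. Treating the first spherical harmonics separately is the idea behind the Lyapunov--Schmidt constructions of CMC spheres in \cite{Ye,BE,EK}. What we add is that the identity survives the perturbation without any assumption on the shape of the surface, and that a single contraction then gives the whole theorem. Apart from standard formulas for submanifolds, we use only Sobolev embeddings and linear elliptic theory on $\Sbb^2$, as in \cite{GT}. No result of \cite{KW1,KW2,CW} enters the proof.

\medskip
In Section \ref{sec_prelim} we fix notation and expand $\Hcal^2$. Section \ref{sec_apriori} contains the a-priori estimate, and Section \ref{sec_constr} the construction of the leaves. The main theorem is proved in Section \ref{sec_fol} and discussed in Section \ref{sec_outlook}. The higher order estimates that place the leaves in the a-priori class of \cite{KW1} are given in the Appendix. They are not needed for existence or uniqueness.

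\section{Preliminaries}\label{sec_prelim}

Throughout, $\hg$ is the round metric on the unit sphere $\Sbb^2\subset\R^3$. Derivatives, norms and integrals refer to $\hg$ unless another metric is indicated, and $\|\cdot\|_p$ is the $L^p$-norm. By the Sobolev embedding theorem,
\[
\|f\|:=\|f\|_\infty+\|\nabla f\|_4+\|\nabla^2f\|_2
\]
is an equivalent norm on $W^{2,2}(\Sbb^2)$.

\subsection{Cross sections of a null hypersurface}

Let $\Ncal\cong(r_0,\infty)\times\Sbb^2$ be a smooth null hypersurface in $(\overline M,\overline g)$ such that $\ul L=\partial_r$ is a geodesic null generator. A \emph{cross section} is the graph $\Sigma_\omega=\{r=\omega\}$ of a smooth function $\omega\colon\Sbb^2\to(r_0,\infty)$. We regard tensors on $\Sigma_\omega$ as tensors on $\Sbb^2$. Let $\gamma$ be the induced metric, and let $L$ be the null normal of $\Sigma_\omega$ with $\overline g(\ul L,L)=2$. For tangent vectors $X,Y$ set
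\[
\ul\chi(X,Y)=\overline g(\onab_X\ul L,Y),\qquad \chi(X,Y)=\overline g(\onab_XL,Y),\qquad \zeta(X)=\tfrac12\overline g(\onab_X\ul L,L).
\]
With $\ul\theta=\tr_\gamma\ul\chi$ and $\theta=\tr_\gamma\chi$, one has $\Hcal^2=\ul\theta\theta$. A subscript $r$ marks the corresponding objects of the coordinate spheres $S_r=\{r\}\times\Sbb^2$. In formulas on $\Sigma_\omega$, these are evaluated at $r=\omega$. The following identities are well known.

\begin{lem}\label{lem_graph}
Let $V=\gamma^{IJ}\partial_J\omega\,\partial_I$, a vector tangent to the coordinate spheres. Then $\gamma=\gamma_r$, $\ul\chi=\ul\chi_r$, and
\begin{align}
L&=L_r-|\dd\omega|_\gamma^2\,\ul L-2V,\qquad\quad \zeta=\zeta_r-\ul\chi(V,\cdot),\label{eq_L}\\
\chi&=\chi_r-2\Hess_\gamma\omega+|\dd\omega|^2_\gamma\,\ul\chi-2(\dd\omega\otimes\zeta_r+\zeta_r\otimes\dd\omega).\label{eq_chi}
\end{align}
\end{lem}

\begin{proof}
The coordinate fields of $\Sigma_\omega$ are $\partial_i=\partial_I+\omega_I\ul L$, where $\omega_I=\partial_I\omega$. The stated vector $L$ is null, orthogonal to the $\partial_i$, and satisfies $\overline g(\ul L,L)=2$. Since $\onab_{\partial_i}\ul L=\onab_I\ul L$, the formulas for $\gamma$, $\ul\chi$ and $\zeta$ follow. Next,
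\[
\onab_{\partial_i}\partial_j=\onab_I\partial_J+\omega_I\onab_J\ul L+\omega_J\onab_I\ul L+(\partial_I\partial_J\omega)\,\ul L .
\]
Its inner products with $L_r$, with $\ul L$, and with $\nabla^\gamma\omega=V+|\dd\omega|^2_\gamma\ul L$ are
\[
-(\chi_r)_{IJ}+2\omega_I(\zeta_r)_J+2\omega_J(\zeta_r)_I+2\partial_I\partial_J\omega,\qquad -\ul\chi_{IJ},\qquad \Gamma(\gamma)_{IJ}^K\,\omega_K .
\]
Now \eqref{eq_chi} follows from $\chi_{ij}=-\overline g(\onab_{\partial_i}\partial_j,L)$ and $L=L_r+|\dd\omega|_\gamma^2\ul L-2\nabla^\gamma\omega$.
\end{proof}

\subsection{Asymptotically Schwarzschildean lightcones}

For a smooth family $(T_r)$ of tensors on $\Sbb^2$, we write $T_r=O_{k,l}(r^a)$ if $|\nabla^i\partial_r^jT_r|\le Cr^{a-j}$ for $i\le k$ and $j\le l$. A covariant spacetime tensor along $\Ncal$ is $\overline O_{k,l}(r^a)$ if, whenever $j$ of its arguments are restricted to $TS_r$ and each of the others is $\ul L$ or $L_r$, the resulting family is $O_{k,l}(r^{a+j})$.

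\begin{defi}[{\cite[Definition 2.10]{KW1}}]\label{def_cone}
$\Ncal$ is an \emph{asymptotically Schwarzschildean lightcone} of mass $m$ if
\begin{equation}\label{eq_asym}
\begin{aligned}
\gamma_r&=r^2\hg+O_{3,3}(1),&\ul\chi_r&=r\hg+O_{3,3}(r^{-1}),\\
\chi_r&=(r-2m)\hg+O_{1,1}(r^{-1}),\qquad&\zeta_r&=O_{2,2}(r^{-2}),
\end{aligned}
\end{equation}
and the curvature of $\overline g$, compared in the frame $\{\partial_I,\ul L,L_r\}$ with that of the Schwarzschild spacetime of mass $m$, satisfies
\begin{equation}\label{eq_curv}
\Rm-\Rm^{Schw}=\overline O_{2,2}(r^{-4}),\qquad \onab\,\Rm-\onab\,\Rm^{Schw}=\overline O_{1,1}(r^{-5}).
\end{equation}
\end{defi}

In \cite{KW1} the leading term of $\chi_r$ is written $rh(r)\hg$ with $h=1-2m/r+O_4(r^{-2})$, and we have absorbed the remainder of $h$ into the error. The first condition in \eqref{eq_curv} will be used only in the Appendix, and the second not at all.

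From now on, $\Ncal$ is as in Definition \ref{def_cone} with $m>0$, and $r_0$ is large. Constants $C$ depend only on $m$ and the constants in the decay assumptions. The symbol $*$ denotes a linear combination of contractions with respect to $\hg$.

\begin{lem}\label{lem_exp}
For any cross section $\Sigma_\omega$, the function $v=1/\omega$ satisfies
\begin{equation}\label{eq_exp}
\tfrac14\Hcal^2=K(v)-2mv^3+E(v),\qquad K(v):=v^2+v\Delta v-|\nabla v|^2,
\end{equation}
where
\begin{equation}\label{eq_E}
E(v)=v^4a_0+v^3a_1*\nabla v+v^2a_2*\nabla v*\nabla v+v^3a_3*\nabla^2v .
\end{equation}
Here $a_0,\dots,a_3$ are families of tensors of class $O_{1,1}(1)$, determined by $\Ncal$ alone and evaluated at $r=1/v$.
\end{lem}

\begin{proof}
In this proof $O$ means $O_{1,1}$. By \eqref{eq_asym}, $g_r:=r^{-2}\gamma_r=\hg+O_{3,3}(r^{-2})$ and
\begin{equation}\label{eq_theta}
\ul\theta=2r^{-1}+O_{3,3}(r^{-3}),\qquad \theta_r=2r^{-1}-4mr^{-2}+O(r^{-3}).
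\end{equation}
The trace of \eqref{eq_chi} gives
\[
\Hcal^2=\ul\theta\left(\theta_r-2\Delta_\gamma\omega+\ul\theta\,|\dd\omega|_\gamma^2-4\zeta_r(V)\right).
\]
We have $\gamma=\omega^2g_\omega$ with $g_\omega=g_r|_{r=\omega}$, so $\omega^2\Delta_\gamma=\Delta_{g_\omega}$ in dimension two. The difference of the connections of $g_\omega$ and $\hg$ is $g_\omega^{-1}*\nabla g_\omega$, and $\nabla g_\omega=\nabla g_r+\dd\omega\otimes\partial_rg_r$. Therefore
\[
\omega^2\Delta_\gamma\omega=\Delta\omega+O(r^{-2})*\nabla^2\omega+O(r^{-2})*\nabla\omega+O(r^{-3})*\nabla\omega*\nabla\omega .
\]
Also $\omega^2|\dd\omega|_\gamma^2=|\nabla\omega|^2+O(r^{-2})*\nabla\omega*\nabla\omega$ and $\zeta_r(V)=O(r^{-4})*\nabla\omega$. Altogether,
\begin{align*}
\tfrac14\Hcal^2={}&\omega^{-2}-2m\omega^{-3}-\omega^{-3}\Delta\omega+\omega^{-4}|\nabla\omega|^2\\
&+O(r^{-4})+O(r^{-5})*\nabla\omega+O(r^{-6})*\nabla\omega*\nabla\omega+O(r^{-5})*\nabla^2\omega .
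\end{align*}
Now substitute $\nabla\omega=-v^{-2}\nabla v$ and $\nabla^2\omega=-v^{-2}\nabla^2v+2v^{-3}\nabla v\otimes\nabla v$.
\end{proof}

\section{The a-priori estimate}\label{sec_apriori}

\begin{prop}\label{prop_apriori}
There is $r_1$ with the following property. If $\Sigma_\omega$ is an STCMC cross section with $\omega\ge r_1$, then $v=1/\omega$ and its mean value $s=\fint v$ satisfy
\[
\|v-s\|\le Cs^2 .
\]
\end{prop}

\begin{proof}
Put
\[
T=\nabla^2v-\tfrac12(\Delta v)\hg,\qquad G=v^{-1}|\nabla v|^2,\qquad N=\|\nabla^2v\|_2,\qquad \mu=\max v\le 1/r_1 .
\]
Bochner's formula $\int|\nabla^2v|^2=\int(\Delta v)^2-\int|\nabla v|^2$ can be written as
\begin{equation}\label{eq_bochner}
N^2=2\int|T|^2+\int|\nabla v|^2 .
\end{equation}
An integration by parts gives
\[
\int G^2=-\int\langle\nabla v^{-1},|\nabla v|^2\nabla v\rangle=\int v^{-1}\left(|\nabla v|^2\Delta v+2\nabla^2v(\nabla v,\nabla v)\right)\le4\int G\,|\nabla^2v| ,
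\]
and hence
\begin{equation}\label{eq_interp}
\|G\|_2\le4N .
\end{equation}

On the unit sphere, $\dive T=\frac12\dd\Delta v+\dd v$. Thus
\begin{align*}
\dd K(v)&=2v\,\dd v+v\,\dd\Delta v+\Delta v\,\dd v-2\nabla^2v(\nabla v,\cdot)\\
&=2v\dive T-2T(\nabla v,\cdot)=2v^2\dive(v^{-1}T).
\end{align*}
As $\Hcal^2$ is constant, \eqref{eq_exp} yields $2v^2\dive(v^{-1}T)-6mv^2\dd v+\dd E(v)=0$. We pair this with $-v^{-2}\nabla v$ and integrate by parts to obtain
\begin{equation}\label{eq_obata}
2\int v^{-1}|T|^2+6m\int|\nabla v|^2=-\int v^{-2}E(v)\,(\Delta v-2G).
\end{equation}
If $r_1\ge6m$, the left-hand side is at least $6mN^2$ by \eqref{eq_bochner}. For the right-hand side, \eqref{eq_E} and $2|\nabla v|\le v+G$ show that
\[
v^{-2}|E(v)|\le C\mu\left(\mu+G+|\nabla^2v|\right).
\]
By Cauchy--Schwarz and \eqref{eq_interp}, we conclude that
\[
6mN^2\le C\mu(\mu+N)N .
\]
For large $r_1$ this gives $N\le C\mu^2$. By \eqref{eq_bochner} and the Poincar\'e inequality, $\|v-s\|\le CN\le C\mu^2$. In particular $\mu\le s+C\mu^2$, so that $\mu\le2s$ for large $r_1$.
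\end{proof}

\section{Construction of STCMC surfaces}\label{sec_constr}

Let $Pf=f-\fint f$, and let $X\subset W^{2,2}(\Sbb^2)$ and $Y\subset L^2(\Sbb^2)$ be the subspaces of functions with mean value zero. Since $W^{2,2}\subset C^0\cap W^{1,4}$,
\[
\Fcal(v):=P\left[K(v)-2mv^3+E(v)\right]
\]
defines a smooth map from $\{v\in W^{2,2}:0<v<1/r_0\}$ to $Y$. Its smooth zeros correspond to the STCMC cross sections. We write $v=s+w$, with $w\in X$ and $s>0$ a small constant. Expanding gives
\begin{equation}\label{eq_split}
\Fcal(s+w)=J_sw+\Rcal_s(w),
\end{equation}
where
\[
J_s=s(\Delta+2-6ms),\qquad \Rcal_s(w)=P\left[K(w)-6msw^2-2mw^3+E(s+w)\right].
\]

On spherical harmonics of degree $\ell$, the operator $J_s$ has the eigenvalue $s(2-\ell(\ell+1)-6ms)$. This equals $-6ms^2$ for $\ell=1$, and has absolute value at least $\frac23s\ell(\ell+1)$ for $\ell\ge2$. Hence $J_s\colon X\to Y$ is an isomorphism, and we equip $X$ with the norm
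\[
\|w\|_{(s)}:=\|J_sw\|_2 .
\]
Let $w=w^1+w^\perp$, where $w^1$ is the component of degree one. Then, for $s\le 1$,
\begin{equation}\label{eq_inverse}
\|w^1\|+\|w\|\le Cs^{-2}\|w\|_{(s)},\qquad \|w^\perp\|\le Cs^{-1}\|w\|_{(s)} .
\end{equation}
We denote by $K(w,\phi)$ the symmetric bilinear form of the quadratic map $K$. It satisfies $\|K(w,\phi)\|_2\le C\|w\|\|\phi\|$.

\begin{lem}\label{lem_nonlinear}
For small $s$ and $w,\phi\in X$,
\begin{equation}\label{eq_K}
\|PK(w,\phi)\|_2\le Cs^{-3}\|w\|_{(s)}\|\phi\|_{(s)} .
\end{equation}
If $\|w\|\le s/2$ and $\psi\in W^{2,2}$, then
\begin{equation}\label{eq_Eest}
\|E(s+w)\|_2\le Cs^4,\qquad \|DE(s+w)\psi\|_2\le Cs^3\|\psi\| .
\end{equation}
\end{lem}

\begin{proof}
For $f=\vec a\cdot\vec x$ we have $\Delta f=-2f$ and $|\nabla f|^2=|\vec a|^2-f^2$. So $K(f)=-|\vec a|^2$ is constant, and $PK(w^1,\phi^1)=0$ by polarization. Therefore
\[
PK(w,\phi)=PK(w,\phi^\perp)+PK(w^\perp,\phi^1),
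\]
and \eqref{eq_K} follows from \eqref{eq_inverse}.

If $\|w\|\le s/2$, then $v=s+w$ takes values in $[s/2,3s/2]$, and the first bound in \eqref{eq_Eest} is immediate from \eqref{eq_E}. Since $v\partial_v=-r\partial_r$, the $v$-derivative of a coefficient $v^ka_i$ is bounded by $Cs^{k-1}$. Thus
\begin{align*}
|DE(v)\psi|\le{}& C\left(s^3+s^2|\nabla w|+s|\nabla w|^2+s^2|\nabla^2w|\right)|\psi|\\
&+C\left(s^3+s^2|\nabla w|\right)|\nabla\psi|+Cs^3|\nabla^2\psi| ,
\end{align*}
and H\"older's inequality gives the second bound.
\end{proof}

\begin{prop}\label{prop_exist}
There is $s_0>0$ such that for $0<s<s_0$, the equation $\Fcal(s+w)=0$ has exactly one solution $w_s$ in
\[
\Ucal_s:=\{w\in X:\|w\|_{(s)}\le s^{7/2}\}.
\]
The function $v_s=s+w_s$ is smooth, and
\begin{equation}\label{eq_ws}
\|w_s\|_{(s)}\le Cs^4,\qquad\|w_s\|\le Cs^2 .
\end{equation}
Moreover, $D\Fcal(v_s)\colon X\to Y$ is an isomorphism with $\|\phi\|_{(s)}\le2\|D\Fcal(v_s)\phi\|_2$.
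\end{prop}

\begin{proof}
Let $s$ be small and $w\in\Ucal_s$. Then $\|w\|\le Cs^{3/2}\le s/2$ by \eqref{eq_inverse}. For $\phi\in X$,
\[
D\Rcal_s(w)\phi=P\left[2K(w,\phi)-12msw\phi-6mw^2\phi+DE(s+w)\phi\right],
\]
so Lemma \ref{lem_nonlinear} and \eqref{eq_inverse} give
\begin{equation}\label{eq_contr}
\|D\Rcal_s(w)\phi\|_2\le Cs^{1/2}\|\phi\|_{(s)}+C(s^{5/2}+s^3)\|\phi\|\le Cs^{1/2}\|\phi\|_{(s)}\le\tfrac12\|\phi\|_{(s)} .
\end{equation}
Also $\|\Rcal_s(0)\|_2\le Cs^4\le\frac12s^{7/2}$. Hence $w\mapsto-J_s^{-1}\Rcal_s(w)$ maps $\Ucal_s$ to itself and is $\frac12$-Lipschitz for $\|\cdot\|_{(s)}$. Its unique fixed point $w_s$ satisfies $\|w_s\|_{(s)}\le2\|\Rcal_s(0)\|_2$, which proves \eqref{eq_ws}. The claim on $D\Fcal(v_s)|_X=J_s+D\Rcal_s(w_s)$ follows from \eqref{eq_contr} by a Neumann series.

Finally, $v=v_s$ solves $K(v)-2mv^3+E(v)=\mathrm{const}$. The principal part $v\Delta v+v^3a_3*\nabla^2v$ is elliptic with continuous coefficients, and the other terms lie in $L^p$ for all $p<\infty$. By $L^p$ theory, $v\in W^{2,p}$ for all $p<\infty$, so $v\in C^{1,\alpha}$. Schauder theory then shows that $v$ is smooth.
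\end{proof}

\begin{bem}
The plain bound $\|K(w,\phi)\|_2\le C\|w\|\|\phi\|$ would give only a Lipschitz constant of order one, even for $\|w\|$ of order $s^2$. The extra factor of $s$ in \eqref{eq_K} reflects that boosted spheres in the Minkowski lightcone are STCMC surfaces.
\end{bem}

\section{The asymptotic foliation}\label{sec_fol}

For $\sigma>1/s_0$, let $\omega_\sigma=1/v_{1/\sigma}$, and let $\Sigma_\sigma$ be the STCMC cross section $\{r=\omega_\sigma\}$.

\begin{thm}\label{thm_fol}
If $\sigma_0$ is large, then $(\sigma,\vec x)\mapsto(\omega_\sigma(\vec x),\vec x)$ is a smooth diffeomorphism from $(\sigma_0,\infty)\times\Sbb^2$ onto $\{r>\omega_{\sigma_0}\}\subset\Ncal$. Moreover,
\begin{equation}\label{eq_leaves}
|\omega_\sigma-\sigma|\le C,\qquad |\partial_\sigma\omega_\sigma-1|\le\frac C\sigma,\qquad \Big|\Hcal^2(\Sigma_\sigma)-\frac4{\sigma^2}+\frac{8m}{\sigma^3}\Big|\le\frac C{\sigma^4}.
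\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop_exist} and elliptic regularity, $D\Fcal(v_s)$ is an isomorphism from $X\cap W^{k+2,2}$ to $Y\cap W^{k,2}$ for every $k$. The implicit function theorem in these spaces gives a smooth local branch of solutions through $(s,w_s)$. By \eqref{eq_ws}, $w_s$ is an interior point of $\Ucal_s$ for small $s$. So for $s'$ near $s$ the branch lies in $\Ucal_{s'}$, and it equals $w_{s'}$. Hence $w_s(\vec x)$ is smooth in $(s,\vec x)$.

Differentiating $J_sw_s+\Rcal_s(w_s)=0$ in $s$ gives
\[
-D\Fcal(v_s)\,\partial_sw_s=s^{-1}J_sw_s-6msw_s+P\left[-6mw_s^2+DE(v_s)1\right].
\]
By \eqref{eq_Eest} and \eqref{eq_ws}, the right-hand side has $L^2$-norm at most $Cs^3$. Thus $\|\partial_sw_s\|_{(s)}\le Cs^3$, and $\|\partial_sw_s\|\le Cs$ by \eqref{eq_inverse}. With $s=1/\sigma$, we have
\[
\omega_\sigma-\sigma=-\frac{w_s}{sv_s},\qquad \partial_\sigma\omega_\sigma=\frac{s^2}{v_s^2}(1+\partial_sw_s),
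\]
and the first two bounds in \eqref{eq_leaves} follow. In particular, for each $\vec x$ the function $\sigma\mapsto\omega_\sigma(\vec x)$ has positive derivative for $\sigma\ge\sigma_0$ and tends to infinity. This proves that the map is a diffeomorphism. Finally, the mean value of \eqref{eq_exp} is
\[
\tfrac14\Hcal^2=s^2-2ms^3+\fint\left(K(w_s)-6msw_s^2-2mw_s^3+E(v_s)\right)=s^2-2ms^3+O(s^4).\qedhere
\]
\end{proof}

To compare with \cite{KW1}, let $A=\ul\theta\chi$, let $\mathring A$ be its $\gamma$-trace-free part, and define the area radius $\rho$ by $|\Sigma_\omega|=4\pi\rho^2$. The a-priori class $B_\sigma(B_1,B_2,B_3)$ of \cite[Definition 3.1]{KW1} consists of the cross sections with
\[
|\omega-\sigma|\le B_1,\qquad|\mathring A|_\gamma\le B_2\sigma^{-4},\qquad|\nabla^\gamma\mathring A|_\gamma\le B_3\sigma^{-5}.
\]
Uniqueness is proved there among the surfaces of this class that also satisfy $\|\omega/\rho\|_{C^3}\le c_1$, where $c_1\ge10$ is fixed.

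\begin{thm}\label{thm_main}
Let $\Ncal$ be an asymptotically Schwarzschildean lightcone of mass $m>0$. There are $\sigma_0$ and $r_1$ such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] The STCMC surfaces $(\Sigma_\sigma)_{\sigma>\sigma_0}$ form a smooth asymptotic foliation of $\Ncal$.
\item[\textup{(ii)}] Every STCMC cross section contained in $\{r\ge r_1\}$ is a leaf. In particular, for any $B_1,B_2,B_3$ and any $\sigma\ge r_1+B_1$, every STCMC surface in $B_\sigma(B_1,B_2,B_3)$ is a leaf.
\item[\textup{(iii)}] There are $B_1,B_2,B_3$ such that $\Sigma_\sigma\in B_\sigma(B_1,B_2,B_3)$ and $\|\omega_\sigma/\rho\|_{C^3}\le10$ for all $\sigma>\sigma_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Theorem \ref{thm_fol}, and (iii) follows from Proposition \ref{prop_higher} below.

For (ii), let $\Sigma_\omega$ be an STCMC cross section with $\omega\ge r_1$, where $r_1>\sigma_0$ is large. Write $1/\omega=s+w$ with $w\in X$. Then $s\le1/r_1$, and $\|w\|\le Cs^2\le s/2$ by Proposition \ref{prop_apriori}. By \eqref{eq_split} and \eqref{eq_Eest},
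\[
\|w\|_{(s)}=\|\Rcal_s(w)\|_2\le C\|w\|^2+Cs^4\le Cs^4\le s^{7/2}.
\]
Thus $w\in\Ucal_s$, and $w=w_s$ by Proposition \ref{prop_exist}. That is, $\Sigma_\omega=\Sigma_{1/s}$.
\end{proof}

\section{Outlook}\label{sec_outlook}

By Theorem \ref{thm_main} (ii), any asymptotic foliation by STCMC cross sections agrees with $(\Sigma_\sigma)$ far out. This applies to the foliation of \cite{KW1}, whose leaves are strictly stable by \cite[Proposition 3.10]{KW1}. It confirms the conjecture in \cite[Section 6]{KW1} that there is a unique asymptotic foliation by strictly stable STCMC surfaces, and it shows that stability need not be assumed. We do not reprove the convergence of the flow, which is a separate result of \cite{KW1}.

The authors of \cite{KW2} expect unconditional uniqueness to fail, by analogy with the outlying CMC spheres of Brendle--Eichmair \cite{BE}. Our result shows that no such example can be a cross section of $\{r\ge r_1\}$. The reason is that the mass term in \eqref{eq_obata} remains coercive however strongly the surface is boosted. We make no claim about cross sections of large area that enter $\{r<r_1\}$, which are included in the first conjecture of \cite[Section 6]{KW1}.

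\appendix

\section{Appendix -- Higher order estimates for the leaves}

\begin{prop}\label{prop_higher}
For large $\sigma$, the leaf $\Sigma_\sigma$ satisfies
\[
\|\omega_\sigma-\sigma\|_{C^3}\le C,\qquad|\rho-\sigma|\le C,\qquad|\mathring A|_\gamma\le C\sigma^{-4},\qquad|\nabla^\gamma\mathring A|_\gamma\le C\sigma^{-5}.
\]
\end{prop}

\begin{proof}
We put $s=1/\sigma$ and $\alpha=\frac12$, and omit the subscripts $s$ and $\sigma$.

\emph{Second derivatives.} With $c=\frac14\Hcal^2$, equation \eqref{eq_exp} reads $\Delta w+v^2a_3*\nabla^2w=f$, where
\[
f=v^{-1}\left(c-v^2+2mv^3+|\nabla w|^2\right)-v^3a_0-v^2a_1*\nabla w-va_2*\nabla w*\nabla w .
\]
By \eqref{eq_ws} and \eqref{eq_leaves}, $\|w\|_{W^{1,8}}\le Cs^2$ and $|c-v^2|\le Cs^3$. Hence $\|f\|_4\le Cs^2$. The term $v^2a_3*\nabla^2w$ can be absorbed in the $L^4$ estimate for $\Delta$, so $\|w\|_{C^{1,\alpha}}\le C\|w\|_{W^{2,4}}\le Cs^2$. Then the $a_i$, evaluated at $r=1/v$, are bounded in $C^1$, and $\|f\|_{C^\alpha}\le Cs^2$. The Schauder estimate gives $\|w\|_{C^{2,\alpha}}\le Cs^2$, that is,
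\[
\|\omega-\sigma\|_{C^{2,\alpha}}\le C .
\]
Write $T=O^k(\sigma^a)$ for $\|T\|_{C^k}\le C\sigma^a$. It follows that a family of class $O_{k,k}(r^a)$ with $k\le2$ is $O^k(\sigma^a)$ when evaluated at $r=\omega$. In particular,
\[
g:=\sigma^{-2}\gamma=\hg+O^2(\sigma^{-1}),\qquad \dd\omega=O^1(1),\qquad V=O^1(\sigma^{-2}),\qquad \rho=\sigma+O(1),
\]
and $\|A\|_{C^\alpha}\le C$ by \eqref{eq_chi}.

\emph{The tensor $\mathring A$.} The Codazzi equation of $\Sigma_\sigma$ is
\[
\nabla^\gamma_i\chi_{jk}-\nabla^\gamma_j\chi_{ik}=\Rm_{ijkL}+\zeta_j\chi_{ik}-\zeta_i\chi_{jk}.
\]
Multiply it by $\ul\theta$ and take the trace over $i,k$. Since $\tr_\gamma A=\Hcal^2$ is constant, we obtain
\begin{equation}\label{eq_codazzi}
(\dive_\gamma\mathring A)_j=\ul\theta\,\gamma^{ik}\,\Rm_{ijkL}+\Hcal^2\tau_j-\gamma^{ik}\tau_iA_{jk},\qquad \tau:=\zeta-\dd\ln\ul\theta .
\end{equation}
By \eqref{eq_asym} and \eqref{eq_theta}, both $\ul\chi(V,\cdot)$ and $-\dd\ln\ul\theta$ equal $\dd\ln\omega+O^1(\sigma^{-2})$. So $\tau=O^1(\sigma^{-2})$ by \eqref{eq_L}.

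A component of $\Rm^{Schw}$ with $n$ arguments tangent to $S_r$ is $r^{n-3}$ times a fixed parallel tensor on $\Sbb^2$, and it vanishes for odd $n$. By \eqref{eq_curv}, the corresponding component of $\Rm$ is $O_{1,1}(r^{n-3})$, and it is $O_{1,1}(r^{-1})$ for $n=3$. Now insert $\partial_i=\partial_I+\omega_I\ul L$ and \eqref{eq_L} into $\Rm_{ijkL}$. The terms containing $L_r$ have $n\le3$, so they are $O^1(\sigma^{-1})$. The other terms have $n\le4$ and carry a factor $O^1(\sigma^{-2})$. Hence $\Rm_{ijkL}=O^1(\sigma^{-1})$.

Thus each term on the right of \eqref{eq_codazzi} has $C^\alpha$-norm at most $C\sigma^{-4}$, and $\|\dive_g\mathring A\|_{C^\alpha}\le C\sigma^{-2}$. On the round sphere, the divergence is elliptic on trace-free symmetric $2$-tensors. It is also injective there, because $\Sbb^2$ carries no nonzero holomorphic quadratic differential. Consequently, every symmetric $2$-tensor $S$ satisfies
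\[
\|S\|_{C^{1,\alpha}}\le C\left(\|\dive S\|_{C^\alpha}+\|\tr S\|_{C^{1,\alpha}}\right).
\]
Taking the divergence and trace with respect to $g$ instead changes the right-hand side by at most $C\sigma^{-1}\|S\|_{C^{1,\alpha}}$, which can be absorbed. As $\tr_g\mathring A=0$, we get $\|\mathring A\|_{C^{1,\alpha}}\le C\sigma^{-2}$. Since $\gamma=\sigma^2g$, this gives the stated bounds on $\mathring A$ and $\nabla^\gamma\mathring A$.

\emph{Third derivatives.} Both $\chi=\ul\theta^{-1}(\mathring A+\frac12\Hcal^2\gamma)$ and $\chi_r$ equal $\sigma\hg+O^1(1)$. So \eqref{eq_chi} yields $\Hess_\gamma\omega=O^1(1)$. The connections of $\gamma$ and $\hg$ differ by $O^1(\sigma^{-1})$, and therefore $\|\omega-\sigma\|_{C^3}\le C$.
\end{proof}

\end{document}
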